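\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\SLpm}{\mathrm{SL}_{\pm}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Smoothness for orderable Coxeter 3-polytopes]{A short proof of the smoothness of the deformation spaces of orderable Coxeter 3-polytopes}
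\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Coxeter polytopes with a given labeled combinatorial type $\cG$, taken up to projective equivalence, form a deformation space $\cC(\cG)$.
Choi and Park showed that in dimension three this space is a smooth manifold when $\cG$ is orderable, is of normal type, and is not a cone over a polygon.

We give a short proof of their theorem from Vinberg's criterion, Euler's formula and the implicit function theorem.
When the vertices are included among the unknowns, the defining equations have a block triangular Jacobian matrix, and a spanning tree gives a global slice for the group action.
The normal type hypothesis is not used, and a small change in the argument covers cones over polygons with at least four sides.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The real projective sphere $\Sph^3$ is the space of rays in $\R^4$, and its automorphism group is $\SLpm(4,\R)$.
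A \textit{Coxeter $3$-polytope} is a convex polytope $P\subset\Sph^3$ with a linear reflection in each facet, such that the translates of $P$ under the group $\Gamma$ generated by the reflections have disjoint interiors.
By the work of Vinberg \cite{Vinberg}, the union of the translates has a convex interior $\Omega$, and $\Omega/\Gamma$ is a convex real projective orbifold.

The face lattice of $P$, with each edge labeled by the order of the product of the two reflections fixing it, is a \textit{labeled combinatorial $3$-polytope} $\cG$.
The projective equivalence classes of Coxeter polytopes realizing $\cG$ form the \textit{deformation space} $\cC(\cG)$.

For a few families this space is known globally.
Marquis \cite{Marquis} showed that its components are open cells when $\cG$ is a truncation polytope, and Seo \cite{Seo} showed that it is empty or an open cell when $\cG$ is a cube with connected Coxeter graph.
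Local results at hyperbolic structures are due to Choi--Hodgson--Lee \cite{CHL} and Choi--Lee \cite{CL}.
Choi \cite{Choi} introduced \textit{orderability} (Definition~\ref{def:orderable}) and proved, for orderable $\cG$ of normal type, the smoothness of the \textit{restricted} deformation spaces, in which the polytope is fixed and only the reflections vary.
Choi and Park then treated the whole space.

\begin{theorem}[{Choi--Park \cite[Theorem~1.2]{CP}}]\label{thm:main}
Let $\cG$ be an orderable labeled combinatorial $3$-polytope of normal type, with $f$ facets and $e_2$ edges of order $2$.
If $\cG$ is not a cone over a polygon, then $\cC(\cG)$ is a smooth manifold, of dimension $3f-e_2-9$ when it is nonempty.
\end{theorem}

To our knowledge, theirs is the only proof so far.
It studies the map from $\cC(\cG)$ to the projective realization space of the underlying polytope.
The target is smooth by a theorem of Filpo Molina (see \cite[Theorem~5.5]{CP}), and the fibers are smooth by Choi's theorem, whose proof is corrected in the appendix of \cite{CP}.
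The map is not a fiber bundle in general.
To combine the two results, Choi and Park smooth a continuous principal bundle, build an atlas on a lift of $\cC(\cG)$, and check that the group action on this lift is smooth, proper and free.

The purpose of this paper is to prove Theorem~\ref{thm:main} directly, without either of those two theorems.
We take as unknowns the vertices $p_x$ of the polytope as well as the facet functionals $\alpha_i$ and the reflection vectors $v_i$.
There are then two steps.
\begin{enumerate}[(1)]
\item In a suitable order, each unknown is subject to at most four independent linear equations whose coefficients depend on earlier unknowns.
Hence the solutions form a submanifold $\cX$ of a vector space.
\item We prescribe four of the $p_x$, and set $\alpha_i(p_x)=1$ along a fixed spanning tree of non-incident vertex--facet pairs.
This cuts out a submanifold of $\cX$ homeomorphic to $\cC(\cG)$.
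\end{enumerate}
No atlas has to be built and no properness has to be checked.
Beyond elementary facts on polytopes, planar graphs and submersions, we quote only Vinberg's criterion, which turns the definition of a Coxeter polytope into equations.

Orderability is needed only in step (1), the exclusion of cones only in step (2), and normal type in neither.
A slightly larger choice of trees in step (2) gives the following extension.

\begin{theorem}\label{thm:cones}
The conclusion of Theorem~\ref{thm:main} holds for every orderable labeled combinatorial $3$-polytope other than a tetrahedron with disconnected Coxeter graph.
\end{theorem}

The tools in both steps come from earlier work.
Solving for the $v_i$ one at a time is Choi's idea \cite{Choi}, and it also underlies the charts of \cite{CP}.
Choi--Seo \cite{CS} use a facet ordering and the implicit function theorem in a similar way for truncation polytopes.
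Using vertices and facets together as unknowns, and ordering them so that the Jacobian matrix is triangular, is a known proof of the Legendre--Steinitz theorem on realization spaces; see \cite{SR,Robertson}, \cite[Lemma~2.8]{BDH} and \cite[Section~3]{RSZ}.
Scaling along a spanning forest of the non-incidence graph is the normalization of slack matrices used by Gouveia--Macchia--Thomas--Wiebe \cite{GMTW}.
Spanning trees of other graphs appear in \cite[Lemma~6.4]{CP}, where they give local sections, and in \cite[Section~5]{Seo}, where they normalize Cartan matrices.
Our contribution is to join the two orderings into one triangular system, on whose solutions a single tree gives a global slice.

\subsection{Outline of the Paper}

Section~\ref{sec:deformation} contains the definitions, and Section~\ref{sec:vinberg} states Vinberg's criterion.
Section~\ref{sec:realizations} proves three elementary lemmas on convex $3$-polytopes.
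Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:examples} proves Theorem~\ref{thm:cones} and gives two examples.

\section{Coxeter 3-polytopes and their deformation spaces}\label{sec:deformation}

In this section, we fix the terminology, which agrees with that of \cite{CP}.

\subsection{Labeled combinatorial polytopes}

Put $V=\R^4$.
For a cone $K\subset V$, let $\Sph(K)$ be the set of its rays, so that $\Sph^3=\Sph(V)$.
A \textit{convex $3$-polytope} is a set $\Sph(K)$, where $K$ is a $4$-dimensional convex polyhedral cone containing no line.
In a suitable affine chart it is an ordinary compact convex polytope.

A \textit{combinatorial $3$-polytope} $\cG$ is the face lattice of a convex $3$-polytope, regarded abstractly.
We write $\cG_1,\ldots,\cG_f$ for its facets, $\cV$ for its set of vertices, $n=|\cV|$, and $e$ for its number of edges.
Euler's formula reads $n-e+f=2$.
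It is a \textit{cone over a polygon} if some facet contains all vertices but one.
A \textit{realization} of $\cG$ is a convex $3$-polytope $P$ with an isomorphism from $\cG$ to the face lattice of $P$.
The facet corresponding to $\cG_i$ is denoted by $P_i$.

Two facets are \textit{adjacent} if they share an edge.
We call $\cG$ \textit{labeled} if each edge $\cG_i\cap\cG_j$ carries an integer $m_{i,j}=m_{j,i}\geq2$, its \textit{order}.
The \textit{Coxeter graph} has the facets as nodes, two of them being joined unless they share an edge of order $2$.

\begin{definition}\label{def:orderable}
We call $\cG$ \textit{orderable} if, for some numbering of the facets, each $\cG_i$ has at most three adjacent facets $\cG_j$ with $j<i$ or $m_{i,j}=2$.
\end{definition}

The condition of being of \textit{normal type} excludes certain cones and prisms, as well as finite and affine reflection groups \cite[Definition~4.4]{CP}.
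We shall not use it.

\subsection{The space $\cC(\cG)$}

A \textit{linear reflection} is a map $\Id-\alpha\otimes v$, where $\alpha\in V^*$, $v\in V$ and $\alpha(v)=2$.

\begin{definition}
A \textit{Coxeter polytope realizing} $\cG$ is a realization $P$ of $\cG$ with linear reflections $r_1,\ldots,r_f$ such that $r_i$ fixes $P_i$ pointwise, $r_ir_j$ has order $m_{i,j}$ whenever $\cG_i$ and $\cG_j$ are adjacent, and $\operatorname{Int}(P)\cap\gamma\operatorname{Int}(P)=\varnothing$ for all $\gamma\neq1$ in $\langle r_1,\ldots,r_f\rangle$.
The group $\SLpm(V)$ acts on Coxeter polytopes by moving $P$ and conjugating the $r_i$.
The set of orbits is the \textit{deformation space} $\cC(\cG)$.
\end{definition}

We say that $\alpha=(\alpha_1,\ldots,\alpha_f)\in(V^*)^f$ \textit{defines} a realization $P$ if
\[
P=\Sph\{y\in V\mid\alpha_i(y)\geq0\text{ for all }i\}
\quad\text{and}\quad
P_i=P\cap\Sph(\ker\alpha_i)\text{ for all }i.
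\]
Let $\tD\subset(V^*)^f\times V^f$ be the set of pairs $(\alpha,v)$ such that $\alpha$ defines a realization which, with the maps $r_i=\Id-\alpha_i\otimes v_i$, is a Coxeter polytope realizing $\cG$.
A Coxeter polytope determines each $(\alpha_i,v_i)$ up to the rescaling $(c_i^{-1}\alpha_i,c_iv_i)$ with $c_i>0$.
Therefore
\[
\cC(\cG)=\tD/\mathbb G,\qquad \mathbb G:=\SLpm(V)\times\R_+^f,
\]
where $(A,c)\in\mathbb G$ sends $(\alpha_i,v_i)$ to $(c_i^{-1}\alpha_i\circ A^{-1},c_iAv_i)$.
We give $\cC(\cG)$ the quotient topology.
Since projections to orbit spaces are open, this is also its topology as a subspace of $((V^*)^f\times V^f)/\mathbb G$, which is the one used in \cite{CP}.

\section{The criterion of Vinberg}\label{sec:vinberg}

In this section, we state the one result on reflection groups that we need.
For this form of it, see also \cite[Section~2]{Marquis}; it is recalled in \cite[Theorem~3.1]{CP} as well.

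\begin{theorem}[{Vinberg \cite[Theorems~1 and~2, Propositions~6 and~17]{Vinberg}}]\label{thm:vinberg}
Suppose that $\alpha$ defines a realization of $\cG$, and let $v\in V^f$.
Then $(\alpha,v)\in\tD$ if and only if the following conditions hold:
\begin{enumerate}
\item[\textup{(V1)}] $\alpha_i(v_i)=2$ for every $i$;
\item[\textup{(V2)}] $\alpha_i(v_j)=\alpha_j(v_i)=0$ for every edge $\cG_i\cap\cG_j$ of order $2$;
\item[\textup{(V3)}] $\alpha_i(v_j)\,\alpha_j(v_i)=4\cos^2(\pi/m_{i,j})$, with both factors negative, for every edge $\cG_i\cap\cG_j$ of order at least $3$.
\end{enumerate}
\end{theorem}

Note that nothing is required of non-adjacent facets, and that all the inequalities are strict.

\section{Realizations of 3-polytopes}\label{sec:realizations}

In this section, we prove three standard facts in which the labels play no role; compare \cite[Sections~2 and~3]{RSZ}.
For $\alpha\in(V^*)^f$ and $p=(p_x)\in V^{\cV}$, consider the condition
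\begin{equation}\label{eq:R}\tag{R}
\alpha_i(p_x)=0\ \text{ if }x\in\cG_i,
\qquad
\alpha_i(p_x)>0\ \text{ if }x\notin\cG_i.
\end{equation}

\begin{lemma}\label{lem:realization}
Condition \eqref{eq:R} holds if and only if $\alpha$ defines a realization of $\cG$ in which each vertex $x$ corresponds to the ray $[p_x]$.
\end{lemma}

\begin{proof}
The ``if'' part is clear.
Assume \eqref{eq:R}, and let $K$ be the convex cone generated by the $p_x$.
It contains no line, since $\sum_i\alpha_i$ is positive on every $p_x$.
To each face $F$ of $\cG$, including $\varnothing$ and $\cG$, assign the face
\[
K_F:=K\cap\bigcap_{\cG_i\supseteq F}\ker\alpha_i
\]
of $K$.
As $F$ is the intersection of the facets containing it, $p_x\in K_F$ if and only if $x\in F$.
Thus $K_F\subseteq K_{F'}$ if and only if $F\subseteq F'$.
Every $F$ lies in a chain of five faces, and the dimensions of the corresponding faces of $K\subset\R^4$ increase strictly, so they are $0,1,2,3,4$.
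Hence $P:=\Sph(K)$ is a convex $3$-polytope, and $F\mapsto\Sph(K_F)$ embeds $\cG$ in its face lattice, preserving dimensions.

The edges of $\cG_i$ are sent to a cycle of edges of the polygon $P_i:=\Sph(K_{\cG_i})$, hence onto all its edges.
So the image contains every face of $P_i$ and, since each edge lies in exactly two facets, every facet of $P$ adjacent to $P_i$.
The adjacency graph of the facets of $P$ is connected, so the embedding is onto.
In particular, the $\alpha_i$ support all the facets of $P$, and $\alpha$ defines $P$.
\end{proof}

Part (ii) of the next lemma is observed in \cite[Remark~6.7]{CP}; for the functionals in part (i), see also \cite[Lemma~3.1]{Ko}.

\begin{lemma}\label{lem:independence}
If \eqref{eq:R} holds, the following families are linearly independent:
\begin{enumerate}
\item[\textup{(i)}] any three of the $p_x$, and any three of the $\alpha_i$;
\item[\textup{(ii)}] $\alpha_i$ together with the functionals of any three facets adjacent to $\cG_i$.
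\end{enumerate}
\end{lemma}

\begin{proof}
No three vertices of a convex polytope are collinear.
For (i), apply this to the realization $P$ of Lemma~\ref{lem:realization} and to its dual, whose vertices are the $[\alpha_i]$.
For (ii), apply it to the dual of the polygon $P_i$: the three functionals are linearly independent after restriction to $\ker\alpha_i$.
\end{proof}

\begin{lemma}\label{lem:order}
The vertices and facets of $\cG$ can be arranged in one list so that each member is incident to at most three earlier members.
\end{lemma}

\begin{proof}
Join a point inside each facet to the vertices of that facet.
This draws the vertex--facet incidence graph, which is simple and bipartite, on a $2$-sphere.
By Euler's formula, a subgraph with $N\geq3$ nodes has at most $2N-4$ arcs.
So every nonempty subgraph has a node of degree at most $3$.
Put such a node last, delete it, and repeat.
\end{proof}

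\section{The proof of the main theorem}\label{sec:proof}

In this section, we carry out the two steps described in the introduction.
Let $\cG$ be orderable, with its facets numbered as in Definition~\ref{def:orderable}.
We may assume that $\cC(\cG)$ is nonempty.
Define
\[
\cX:=\bigl\{(\alpha,p,v)\in(V^*)^f\times V^{\cV}\times V^f\bigm|
\text{\eqref{eq:R} and (V1)--(V3) hold}\bigr\}.
\]
The Lie group $\mathbb H:=\mathbb G\times\R_+^{\cV}$, of dimension $15+f+n$, acts linearly on the ambient vector space by
\[
(A,c,t)\cdot(\alpha_i,\,p_x,\,v_i):=(c_i^{-1}\alpha_i\circ A^{-1},\ t_xAp_x,\ c_iAv_i).
\]
This multiplies $\alpha_i(p_x)$ by $t_x/c_i$ and $\alpha_i(v_j)$ by $c_j/c_i$, so it preserves $\cX$.
By Theorem~\ref{thm:vinberg} and Lemma~\ref{lem:realization}, forgetting $p$ maps $\cX$ onto $\tD$, and the fibers are the $\R_+^{\cV}$-orbits.
We thus have a continuous surjection
\begin{equation}\label{eq:q}
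q:\cX\to\cC(\cG),\qquad q(\alpha,p,v):=[(\alpha,v)],
\end{equation}
whose fibers are the $\mathbb H$-orbits.

\subsection{The smoothness of $\cX$}

We first show that the equations defining $\cX$ have independent differentials.

\begin{proposition}\label{prop:smooth}
The set $\cX$ is a smooth embedded submanifold of dimension $7f+4n-3e-e_2$.
\end{proposition}

\begin{proof}
The ambient space has dimension $8f+4n$, and $\cX$ is defined by strict inequalities and polynomial equations.
There are $2e$ equations in \eqref{eq:R}, since each facet has as many vertices as edges.
There are $f$, $2e_2$ and $e-e_2$ equations in (V1), (V2) and (V3), so the total is $f+3e+e_2$.
By the implicit function theorem, it suffices to show that their Jacobian matrix has full row rank at each point of $\cX$.

List the unknowns $p_x$ and $\alpha_i$ as in Lemma~\ref{lem:order}, and then append $v_1,\ldots,v_f$.
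Assign each equation to the last unknown that occurs in it.
With the rows and columns grouped accordingly, the Jacobian matrix is block triangular.
The rows of the diagonal block of an unknown are the partial differentials, with respect to that unknown, of the equations assigned to it:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{unknown}&\text{assigned equations}&\text{rows}\\ \hline
p_x&\alpha_i(p_x)=0\text{ for earlier facets }\cG_i\ni x&\alpha_i\\ \hline
\alpha_i&\alpha_i(p_x)=0\text{ for earlier vertices }x\in\cG_i&p_x\\ \hline
v_i&\alpha_i(v_i)=2&\alpha_i\\
&\alpha_j(v_i)=0\text{ for edges }\cG_i\cap\cG_j\text{ of order }2&\alpha_j\\
&\text{(V3) for edges }\cG_i\cap\cG_j\text{ of order}\geq3\text{ with }j<i&\alpha_i(v_j)\,\alpha_j
\end{array}
\]
A block of the first two kinds has at most three rows, and they are independent by Lemma~\ref{lem:independence}(i).
In the block of $v_i$, at most three indices $j$ occur, by orderability, and the factors $\alpha_i(v_j)$ are nonzero.
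Its rows are therefore independent by Lemma~\ref{lem:independence}(ii).
Every diagonal block has full row rank, and hence so does the whole matrix.
\end{proof}

\subsection{Normalizing the orbits}\label{sec:normalize}

We next choose one point in each $\mathbb H$-orbit.
The \textit{non-incidence graph} $\cN$ has the vertices and the facets of $\cG$ as nodes, with an arc between $x$ and $\cG_i$ whenever $x\notin\cG_i$.

\begin{lemma}\label{lem:connected}
If $\cG$ is not a cone over a polygon, then $\cN$ is connected.
\end{lemma}

\begin{proof}
Suppose that the nodes split into two nonempty classes $\cV_1\cup\cF_1$ and $\cV_2\cup\cF_2$ with no arc between them, where $\cV_k$ consists of vertices and $\cF_k$ of facets.
No node is isolated, so all four sets are nonempty.
Each facet in $\cF_1$ contains $\cV_2$, and each facet in $\cF_2$ contains $\cV_1$.
If $\cV_1$ or $\cV_2$ is a single vertex, then some facet contains all the other vertices, and $\cG$ is a cone.
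Otherwise $|\cF_1|,|\cF_2|\leq2$, since two vertices lie in at most two common facets.
Then $\cG$ is a tetrahedron, which is again a cone.
\end{proof}

For the rest of Section~\ref{sec:proof}, assume that $\cG$ is not a cone over a polygon, and fix a spanning tree $T$ of $\cN$.
Fix also three vertices $x_1,x_2,x_3$ of one facet and a vertex $x_4$ outside that facet.
By Lemma~\ref{lem:independence}(i) and \eqref{eq:R}, the vectors $p_{x_1},\ldots,p_{x_4}$ form a basis of $V$ at every point of $\cX$.
Call a point of $\cX$ \textit{normalized} if this is the standard basis and
\[
\alpha_i(p_x)=1\quad\text{for every arc }\{x,\cG_i\}\text{ of }T.
\]

\begin{lemma}\label{lem:normalize}
For each $z\in\cX$ there is a unique $h(z)\in\mathbb H$ such that $h(z)\cdot z$ is normalized.
The map $h:\cX\to\mathbb H$ is smooth.
\end{lemma}

\begin{proof}
Let $z=(\alpha,p,v)$.
The point $(A,c,t)\cdot z$ is normalized if and only if the columns of $A^{-1}$ are $t_{x_1}p_{x_1},\ldots,t_{x_4}p_{x_4}$ and
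\begin{equation}\label{eq:tree}
c_i=\alpha_i(p_x)\,t_x\quad\text{for every arc }\{x,\cG_i\}\text{ of }T.
\end{equation}
Since $T$ is a spanning tree, \eqref{eq:tree} has exactly one solution $(c^0,t^0)$ with $t^0_{x_1}=1$.
Its entries are products of the positive numbers $\alpha_i(p_x)^{\pm1}$ along the paths from $x_1$.
The positive solutions of \eqref{eq:tree} are the multiples $\lambda(c^0,t^0)$ with $\lambda>0$.
Let $M$ be the invertible matrix with columns $t^0_{x_k}p_{x_k}$.
Then $A$ must be $(\lambda M)^{-1}$, which lies in $\SLpm(V)$ exactly when $\lambda=|\det M|^{-1/4}$.
These formulas determine $h(z)$, and they are smooth in $z$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

It remains to identify $\cC(\cG)$ with the set of normalized points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The uniqueness in Lemma~\ref{lem:normalize} gives $h(g\cdot z)=h(z)g^{-1}$ for $g\in\mathbb H$.
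For each $z$, the map $g\mapsto h(g\cdot z)$ is thus a diffeomorphism of $\mathbb H$, so $h$ is a submersion.
Hence the set $\Sigma:=h^{-1}(1)$ of normalized points is a smooth embedded submanifold of $\cX$.
By Proposition~\ref{prop:smooth} and Euler's formula,
\begin{align*}
\dim\Sigma&=(7f+4n-3e-e_2)-(15+f+n)\\
&=3f-e_2-15+3(n-e+f)=3f-e_2-9.
\end{align*}

The set $\Sigma$ meets each $\mathbb H$-orbit exactly once, so the map \eqref{eq:q} restricts to a continuous bijection $\Sigma\to\cC(\cG)$.
To see that the inverse is continuous, fix for each vertex $x$ three facets that contain it and one that does not.
For $(\alpha,v)\in\tD$, their functionals form a basis of $V^*$, by Lemma~\ref{lem:independence}(i) and \eqref{eq:R}.
The vector $p_x(\alpha)$ on which they take the values $0,0,0,1$ represents the vertex $x$ and depends continuously on $\alpha$.
Therefore
\[
\tD\to\Sigma,\qquad(\alpha,v)\mapsto h(z)\cdot z,\quad\text{where }z=(\alpha,p(\alpha),v),
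\]
is continuous.
It is the composite of the quotient map $\tD\to\cC(\cG)$ with $(q|_\Sigma)^{-1}$, so the latter is continuous.
Thus $\cC(\cG)$ is homeomorphic to the smooth manifold $\Sigma$.
\end{proof}

\section{Cones over polygons and examples}\label{sec:examples}

In this section, we treat the cones left out of Theorem~\ref{thm:main}.
Tetrahedra of normal type are handled separately in \cite[Section~1]{CP}, by means of Choi's theorem.

\subsection{The extension to cones}

Cones were excluded above only in order to obtain the tree $T$.
The nonzero numbers $\alpha_i(v_j)$ supply further arcs for it.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Enlarge $\cN$ to a graph $\cN^+$ by joining any two facets that share an edge of order at least $3$.
Suppose that $\cN^+$ is disconnected, and split its nodes as in the proof of Lemma~\ref{lem:connected}.
Every edge of $\cG$ between a facet in $\cF_1$ and a facet in $\cF_2$ has order $2$.
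By that proof, either $\cG$ is a tetrahedron, or one of the $\cV_k$, say $\cV_1$, is a single vertex.
In the second case $\cG$ is a cone, and its base is the only facet containing $\cV_2$, hence the only member of $\cF_1$.
All edges of the base then have order $2$, and orderability forces the base to be a triangle.
In both cases $\cG$ is a tetrahedron whose Coxeter graph has no arc between $\cF_1$ and $\cF_2$, contrary to the hypothesis.

We may therefore take $T$ to be a spanning tree of $\cN^+$.
For each arc $\{\cG_i,\cG_j\}$ of $T$ with $i<j$, add the requirement $\alpha_i(v_j)=-1$ to the definition of a normalized point.
The corresponding equation in \eqref{eq:tree} is $c_i=-\alpha_i(v_j)\,c_j$, whose coefficient is again positive and smooth on $\cX$.
The proof of Lemma~\ref{lem:normalize} and the argument of Section~\ref{sec:completion} now apply unchanged.
\end{proof}

\subsection{Examples}

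The first example is covered by Theorem~\ref{thm:cones} but not by Theorem~\ref{thm:main}.
The second shows that Theorem~\ref{thm:cones} needs an exception.

\begin{example}
Let $\cG$ be the cone over a quadrilateral with all edges of order $3$.
It is orderable: list the base first, and note that the other facets are triangles.
In coordinates $y_1,\ldots,y_4$ on $V$, take the five functionals
\[
y_4,\qquad y_3\pm y_1,\qquad y_3\pm y_2,
\]
with the respective reflection vectors
\[
(0,0,-1,2),\qquad(\pm3,0,-1,-1),\qquad(0,\pm3,-1,-1).
\]
The functionals define a realization of $\cG$, we have $\alpha_i(v_i)=2$, and $\alpha_i(v_j)=-1$ for adjacent facets.
So $\cC(\cG)$ is nonempty by Theorem~\ref{thm:vinberg}, and it is a smooth manifold of dimension $6$.
\end{example}

\begin{example}
Let $\cG$ be the tetrahedron with all edges of order $2$, which is orderable.
The $\alpha_i$ form a basis of $V^*$, and (V1) and (V2) say that the $v_i/2$ form the dual basis.
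Hence $\cC(\cG)$ is a point, while $3f-e_2-9=-3$.
\end{example}

\end{document}
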